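\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Loop Variable Representation of Higher Dimensional Gravity without Simplicity Constraints, and the Smallest Gauge Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, Lorentzian vacuum gravity in $D+1\ge4$ dimensions is written as a first class system on the Yang--Mills phase space of any compact semisimple group whose adjoint bundle contains the tangent bundle of space. The connection is real and Poisson commuting, and there are no simplicity constraints. Instead, the Gauss law extends to an orthogonal current algebra. All constraints are polynomial in Taylor coefficients of loop variables. We then determine the smallest gauge group for which the flux can carry the metric. On a closed oriented five-manifold its Lie algebra is $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ if $w_4=0$, and $\mathfrak{su}(3)$ otherwise. In the first case, $9$ kinematical constraints accompany the Gauss law, against $45$ in the known $SO(6)$ formulation. On a parallelizable space of dimension $D\ge8$, the smallest group has dimension exactly $D$.
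\end{abstract}

\section{Introduction}

This paper gives a loop variable representation of gravity in $5+1$ dimensions, and in every dimension $D+1\ge4$, and proves its equivalence to the ADM theory. In the first part, we extend the ADM phase space to a Yang--Mills phase space and compute the constraints as polynomials in loop variables. In the second part, we find which groups and bundles allow such a description. The answer is topological, and we make it explicit for every closed oriented five-manifold.

Note: The treatment is classical throughout. Fields are smooth, and the cosmological constant is zero.

\subsection{Motivation}

Venkatesh \cite{V} proposed writing the constraints of $5+1$ gravity as polynomials in loop variables, along with simplicity constraints and a master constraint. That paper does not prove that its constraints are first class or that they reduce to the ADM system. We obtain both properties in all dimensions, using loop variables of Rovelli--Smolin type \cite{RS}. We do not use the formulas of \cite{V} or its claims about the Hilbert space Grassmannian.

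Loop variables require a connection that Poisson commutes with itself. For $D=3$ this is the Ashtekar--Barbero connection \cite{AB}. For $D>3$ the established construction is that of Bodendorfer, Thiemann and Thurn \cite{BTT}. It has gauge group $SO(D+1)$ and imposes $D^2(D-1)/2-D$ independent simplicity constraints on the flux. The review \cite{BEZ} lists this formulation and its noncompact version as the only known ones suited to loop methods, and leaves the existence of others open. The question of which groups can occur goes back to Peld\'an \cite{P}. A count of variables shows that the Gauss law alone never suffices for $D>3$ \cite{P,BTT}.

We lower the dimension of the group from order $D^2$ to order $D$, and the number of further kinematical constraints from order $D^3$ to order $D^2$. For a parallelizable space the comparison is as follows.

\begin{center}
\begin{tabular}{c|cc|ccc}
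 & \multicolumn{2}{c|}{$SO(D+1)$ \cite{BTT}} & \multicolumn{3}{c}{this paper}\\
$D+1$ & $\dim G$ & further constraints & $G$ & $\dim G$ & further constraints\\ \hline
5 & 10 & 20 & $SU(2)^2$ & 6 & 8\\
6 & 15 & 45 & $SU(2)^2$ & 6 & 9\\
7 & 21 & 84 & $SU(2)^2$ & 6 & 9\\
10 & 45 & 315 & $SU(2)^3$ & 9 & 27\\
11 & 55 & 440 & $Sp(2)$ & 10 & 35
\end{tabular}
\end{center}

These groups are the smallest possible in a class that contains both earlier formulations (Theorem \ref{class}). Our further constraints are affine in the connection, whereas simplicity constraints involve only the flux. Proposition \ref{fluxonly} shows that some dependence on the connection is unavoidable for any group smaller than $SO(D+1)$.

Two ingredients have precedents. A functional of the electric field whose derivative is a connection was used in Yang--Mills theory in three space dimensions by Bauer, Freedman and Haagensen \cite{BFH}, following Goldstone and Jackiw \cite{GJ}. They treat general semisimple groups, assuming that a certain matrix is invertible, and they note the obstruction for $U(1)$. For $SU(2)$ their functional is the generating functional of the spin connection \cite{HNS}. Our explicit formulas also use the hybrid spin connection of \cite{P,BTT}.

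\subsection{Preliminaries}

Let $\Sigma$ be a closed connected manifold of dimension $D\ge3$, and set $8\pi G_{\rm Newton}=1$. The ADM variables are a metric $q_{ab}$ and the momentum $p^{ab}=\frac12\sqrt{\det q}\,(q^{ac}q^{bd}-q^{ab}q^{cd})\mathsf K_{cd}$, where $\mathsf K$ is the extrinsic curvature. We use the equivalent pair
\[
Q^{ab}=(\det q)\,q^{ab},\qquad k_{ab}=\mathsf K_{ab}/\sqrt{\det q},
\]
and write $\Delta=\det (Q^{ab})=(\det q)^{D-1}$. \emph{From here on, indices are moved with $Q^{ab}$ and its inverse $Q_{ab}$.} Varying $Q$ gives
\begin{equation}\label{adm}
p^{ab}\delta q_{ab}=-\tfrac12k_{ab}\,\delta Q^{ab}.
\end{equation}
The diffeomorphism constraint is $\int p^{ab}\mathcal L_vq_{ab}$. The Hamiltonian constraint, with density weight two, is
\begin{equation}\label{ham}
H=k_{ab}k^{ab}-(k_a{}^a)^2-Q^{ab}R_{ab}.
\end{equation}
These constraints are first class. We have $q_{ab}=\Delta^{1/(D-1)}Q_{ab}$ and $\partial\log\Delta=Q_{ab}\partial Q^{ab}$. Hence the Christoffel symbols $\Gamma^c_{ab}$ and the Ricci tensor $R_{ab}$ are sums of contractions of $Q^{ab}$, $Q_{ab}$ and the first two derivatives of $Q^{ab}$.

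Let $G$ be a compact connected group of dimension $N$, let $P$ be a principal $G$-bundle over $\Sigma$, and let $\g_P$ be the adjoint bundle. Until Section 4, $G$ is semisimple and $\la X,Y\ra=-\tr(\ad X\ad Y)$. An orthonormal basis $t_I$ then satisfies
\begin{equation}\label{cas}
\textstyle\sum_I[t_I,[X,t_I]]=X .
\end{equation}
Every proper subalgebra of $\g$ has codimension at least two. Indeed, a subalgebra of codimension one would act trivially on its normal line, and that line would be central.

The Yang--Mills variables are a connection $A$ and a flux $E^a$, which is a $\g_P$-valued vector density of weight one. For a fixed real $\beta\neq0$, the symplectic potential is $\beta^{-1}\int\la E^a,\delta A_a\ra$. Thus
\[
\{A_a^I(x),E^b_J(y)\}=\beta\,\delta_a^b\delta^I_J\delta(x,y),\qquad\{A,A\}=\{E,E\}=0 .
\]
We write $\cD_a=\partial_a+\ad A_a$, and $F_{ab}$ for the curvature.

A flux is \emph{admissible} if, at every point, $E^1,\dots,E^D$ are linearly independent and generate the Lie algebra. This is an open condition, like nondegeneracy of a triad. If $N\le D+1$, independence suffices. Our phase space consists of all $(A,E)$ with $E$ admissible, and the metric is defined by
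\[
Q^{ab}=\la E^a,E^b\ra .
\]
The vectors $E_a=Q_{ab}E^b$ form the dual basis of the span of the $E^a$. Finally, $\nabla$ is the derivative that combines $A$ with the Levi-Civita connection of $q$.

\section{$D+1$ Split}

We first split $A$ into a connection built from $E$ and a part that carries the extrinsic curvature. Call a local functional $S[A,E]$ a \emph{potential} if it is invariant under gauge transformations and lifts of diffeomorphisms, and
\begin{equation}\label{shift}
S[A+\alpha,E]=S[A,E]+\int\la E^a,\alpha_a\ra .
\end{equation}

\begin{lemma}
For admissible $E$, the operator $LX=[E_b,[X,E^b]]$ is invertible, and
\begin{equation}\label{S1}
S=\int\la E^a,L^{-1}[E_b,\nabla_aE^b]\ra
\end{equation}
is a potential.
\end{lemma}

\begin{proof}
Let $e_i$ be an orthonormal basis of the span of the $E^a$. Then $L=-\sum_i(\ad e_i)^2$ is symmetric and $\la X,LX\ra=\sum_i|[e_i,X]|^2$. If this vanishes, $X$ commutes with a generating set, so $X=0$. The integrand of \eqref{S1} is a gauge invariant scalar density of weight one. Under $A\mapsto A+\alpha$, the term $[E_b,\nabla_aE^b]$ changes by $L\alpha_a$, which gives \eqref{shift}.
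\end{proof}

Given any potential, define
\[
K_a=\frac1\beta\frac{\delta S}{\delta E^a},\qquad k_{ab}=\la K_{(a},E_{b)}\ra,\qquad \pi(A,E)=(Q,k).
\]
For a section $\Lambda$ of $\mathfrak{so}(\g_P)$, the bundle of all skew endomorphisms of $\g_P$, put
\[
J[\Lambda]=\int\la E^a,\Lambda K_a\ra .
\]
Let $\cC$ be the surface $J=0$. Let $C_a=\la F_{ab},E^b\ra$, and let $H$ be \eqref{ham} composed with $\pi$.

\begin{theorem}\label{red}
Suppose that $P$ carries an admissible flux, and let $S$ be any potential.
\begin{enumerate}
\item[(a)] The constraints $J$ form a current algebra that contains the Gauss law:
\[
\{J[\Lambda],J[\Lambda']\}=J[[\Lambda,\Lambda']],\qquad \beta J[\ad\lambda]=\int\la\lambda,\cD_aE^a\ra .
\]
They amount to $DN-D(D+1)/2$ independent affine equations for $A$ at each point. They are solvable for every admissible $E$.
\item[(b)] The map $\pi$ is a submersion of $\cC$ onto the ADM phase space. It pulls the ADM symplectic form back to the restriction of the Yang--Mills form. The kernel of its derivative consists of the Hamiltonian vectors of the $J[\Lambda]$. If $N\le D+1$, its fibres are exactly the orbits of a free action of the sections of $O(\g_P)$ (for $N=D$) or of $SO(\g_P)$ (for $N=D+1$).
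\item[(c)] The system $J,C_a,H$ is first class. On $\cC$, the functions $\beta^{-1}C_a$ and $H$ are the ADM constraints.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a connection $A_0$. By \eqref{shift}, $\beta K=A-A_0+\delta S[A_0,E]/\delta E$. So $(K,E)$ are global coordinates, and $K$ is affine in $A$. Also by \eqref{shift},
\begin{equation}\label{can}
\beta^{-1}\int\la E^a,\delta A_a\ra=\beta^{-1}\delta S-\int\la K_a,\delta E^a\ra .
\end{equation}
Hence $K$ and $E$ are canonically conjugate, and $J[\Lambda]$ generates their simultaneous rotation. This gives the bracket in (a), and shows that $J$ commutes with $Q$ and $k$.

Suppose that a variation $\epsilon^a$ of $E^a$ leaves $Q$ fixed, so that $\la\epsilon^a,E^b\ra$ is antisymmetric. Then $\epsilon^a=\Lambda E^a$ for the skew map
\begin{equation}\label{skew}
\Lambda X=\la X,E_b\ra\epsilon^b-\la X,\epsilon^b_\perp\ra E_b ,
\end{equation}
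where $\perp$ denotes the part orthogonal to all the $E^a$. An arbitrary variation therefore has the form $\delta E^a=\frac12\delta Q^{ab}E_b+\Lambda E^a$, and
\begin{equation}\label{dec}
\int\la K_a,\delta E^a\ra=\tfrac12\int k_{ab}\delta Q^{ab}-J[\Lambda].
\end{equation}
Since $\frac12k_{ab}\delta Q^{ab}=\la k_{ab}E^b,\delta E^a\ra$, the surface $\cC$ is given by
\begin{equation}\label{surf}
K_a=k_{ab}E^b .
\end{equation}
At each point this confines $K$ to a subspace of dimension $D(D+1)/2$. This proves the count and the solvability in (a).

Equations \eqref{adm}, \eqref{can} and \eqref{dec} combine to give
\begin{equation}\label{key}
\beta^{-1}\int\la E^a,\delta A_a\ra=\beta^{-1}\delta S+\int p^{ab}\delta q_{ab}+J[\Lambda].
\end{equation}
For the gauge variation $\delta A=-\cD\lambda$, $\delta E=[\lambda,E]$, we have $\delta S=0$ and $\delta q=0$. Then \eqref{key} is the second formula in (a).

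On $\cC$, equation \eqref{key} says that the two symplectic potentials differ by an exact form. Take an admissible $E_0$ with metric density $Q_0$. Given any $(Q,k)$, put $E=(QQ_0^{-1})^{1/2}E_0$, with the matrix acting on the space index, and define $K$ by \eqref{surf}. The span of the flux is unchanged, so $E$ is admissible. This gives a smooth right inverse of $\pi$ through any point of $\cC$.

A tangent vector to $\cC$ with $\delta Q=\delta k=0$ has $\delta E=\Lambda E$, and then $\delta K=\Lambda K$ by \eqref{surf}. This identifies the kernel. If $N=D$, two fluxes with the same $Q$ differ by a unique orthogonal map. If $N=D+1$, they differ by a unique orthogonal map of determinant one. Together with \eqref{surf}, this proves (b).

For (c), apply \eqref{key} to the horizontal lift of a vector field $v$. Here $\delta A_b=v^aF_{ab}$, $\delta q=\mathcal L_vq$ and $\delta S=0$. Thus
\[
\beta^{-1}\int v^aC_a=\int p^{ab}\mathcal L_vq_{ab}+J[\Lambda_v],
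\]
with $\Lambda_v$ local in $v$ and the fields. Next, for symmetric $f$, the function $k[f]=\int f^{ab}k_{ab}$ is linear in $K$ and moves the flux by $\delta_fE^a=f^{ab}E_b$. So $\{k[f],Q^{ab}\}=2f^{ab}$, as \eqref{adm} requires. The commutator $[\delta_f,\delta_{f'}]$ annihilates $Q$. By \eqref{skew}, $\{k[f],k[f']\}$ is therefore of the form $J[\Lambda]$.

Thus $Q$ and $k$ commute with $J$, and they have the ADM brackets modulo $J$. It follows that the brackets of $C_a$ and $H$ are those of the ADM constraints modulo $J$, so the system is first class.
\end{proof}

For $N>D+1$, the fibres of $\pi$ may have several components. These describe the same ADM data, as the two orientations of a triad do.

\paragraph{The case $N\le D+1$.}
This case includes $SU(2)\times SU(2)$ in $5+1$ dimensions. It has a simpler potential, for which $K$ can be computed in closed form.

Let $n$ be a local unit normal to the $E^a$ in $\g_P$. If $N=D$, put $n=0$. Define
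\[
\Phi^{abc}=\la E^a,[E^b,E^c]\ra,\qquad\nu^{ab}=\la n,[E^a,E^b]\ra .
\]
Since $\nabla Q=0$, formula \eqref{skew} gives a skew map $B_a$ with $B_aE^b=\nabla_aE^b$. It is unique because $N\le D+1$, and it satisfies $B_an=\nabla_an$. The connection $\nabla-B$ is the spin connection if $N=D$, and the hybrid spin connection if $N=D+1$. Put
\begin{equation}\label{S2}
Z_a=\sum_I[t_I,B_at_I],\qquad S=\int\la E^a,Z_a\ra .
\end{equation}

\begin{proposition}
The functional \eqref{S2} is a potential, and for it
\begin{equation}\label{K}
\beta K^b=Z^b-(\nabla_a\Phi^{abc})E_c-2(\nabla_a\nu^{ab})\,n .
\end{equation}
\end{proposition}

\begin{proof}
The construction is covariant. Under $A\mapsto A+\alpha$, the map $B_a$ changes by $\ad\alpha_a$, so $Z_a$ changes by $\alpha_a$ by \eqref{cas}. Thus $S$ is a potential.

For any skew map $Y$, expansion in the frame $E^a,n$ gives
\begin{equation}\label{proj}
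\Big\la E^a,\sum_I[t_I,Yt_I]\Big\ra=\Phi^{abc}\la YE_b,E_c\ra+2\nu^{ab}\la YE_b,n\ra .
\end{equation}
Write $\delta E^b=s^b{}_cE^c+\mu^bn$, and vary $B_aE^b=\nabla_aE^b$ at fixed $A$. The operator $\nabla_a-B_a$ annihilates $E^c$ and $n$, so
\[
(\delta B_a)E^b=\big(\nabla_as^b{}_c+\delta\Gamma^b_{ac}-\delta^b_c\,\delta\Gamma^d_{da}\big)E^c+(\nabla_a\mu^b)\,n .
\]
Insert $Y=\delta B_a$ in \eqref{proj}. Both Christoffel terms drop out, because $\Phi$ is totally antisymmetric. Hence
\[
\delta S=\int\Big(\la Z_a,\delta E^a\ra+\Phi^{abc}\nabla_as_{bc}+2\nu^{ab}\nabla_a\mu_b\Big).
\]
Integration by parts gives \eqref{K}.
\end{proof}

For $D=3$ and $G=SU(2)$, $\Phi$ is parallel and $B_a=\ad Z_a$. Then $A-\beta K$ is the spin connection, and we recover the Ashtekar--Barbero variables up to the normalization of $\beta$.

\section{Einstein gravity and the loop variables}

We now write the constraints in loop variables. For a loop $\gamma$ with marked points $x_1,\dots,x_r$, the variable with $r$ hands \cite{RS} is
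\[
T^{b_1\dots b_r}[\gamma]=\tr\big(\ad E^{b_1}(x_1)\,h_{12}\,\ad E^{b_2}(x_2)\cdots\ad E^{b_r}(x_r)\,h_{r1}\big).
\]
Here $h_{ij}$ is adjoint parallel transport along $\gamma$ from $x_j$ to $x_i$.

In a chart, let $\gamma$ run from $x$ straight out to $x+y_i$ and back, once for each hand. The flux transported back to $x$ is $E^b+y_i^a\cD_aE^b+O(|y_i|^2)$. The Taylor coefficients of $T$ of order at most one in each $y_i$ are therefore
\begin{equation}\label{jets}
\tr(\ad X_1\cdots\ad X_r),\qquad X_i\in\{E^b,\ \cD_aE^b\}.
\end{equation}
For a small coordinate square with one hand, the leading coefficient is $\la F_{ab},E^c\ra$, up to sign. The constant loop with two hands gives $-Q^{cd}(x)$, and hence $\partial_a\partial_bQ^{cd}$. We call these three kinds of coefficient the \emph{loop jets}. Note that $\Delta$ and $\partial_aQ^{bc}$ are polynomials in \eqref{jets}.

\begin{theorem}\label{poly}
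For the potential \eqref{S1}, the constraints $J,C_a,H$ can be replaced by finitely many polynomials in the loop jets, by taking components and multiplying by nowhere vanishing factors. The resulting system is first class.

If $N\le D+1$ and the potential \eqref{S2} is used, one may take
\[
\Delta^2\mathcal R^{bc},\qquad\Delta^4\mathcal R^{bcd},\qquad C_a,\qquad\Delta^5H,
\]
with $\mathcal R$ and $H$ given by \eqref{R1}--\eqref{H}. These involve only loops with at most four hands. In both cases the loop jets determine the ADM data.
\end{theorem}

\begin{proof}
The constraint $C_a$ is already linear in the loop jets.

Let $\mathcal A$ be the ring generated by the loop jets, $\Delta^{-1}$ and $(\det L)^{-1}$. Let $\mathcal B$ be the $\mathcal A$-span of the $E^b$, the $\cD_aE^b$ and their iterated brackets. It is closed under brackets. Inner products of its elements lie in $\mathcal A$, because $\ad$ takes brackets to commutators. The traces of powers of $L=-Q_{bc}\ad E^b\ad E^c$ are polynomials in the jets and $\Delta^{-1}$, so the same holds for the coefficients of its characteristic polynomial. By Cayley--Hamilton, $L^{-1}$ preserves $\mathcal B$.

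Vary \eqref{S1}, using $\delta L^{-1}=-L^{-1}(\delta L)L^{-1}$ and the invariance of the inner product. The variation of the integrand takes the form
\[
\la X_b,\delta E^b\ra+\la Y^a_b,\cD_a\delta E^b\ra,\qquad X_b,\ Y^a_b\in\mathcal B .
\]
The integrand is linear in first derivatives, so $Y^a_b$ contains none. Hence $\beta K_b=X_b-\cD_aY^a_b$ lies in $\mathcal B$, and $k_{ab}$ and $H$ lie in $\mathcal A$.

By admissibility, the iterated brackets of at most $N$ fluxes span $\g$. So \eqref{surf} is equivalent to the vanishing of the inner products of $K_a-k_{ab}E^b$ with these finitely many brackets. These inner products lie in $\mathcal A$. Multiplication by powers of $\det L$ and $\Delta$ makes all the constraints polynomial. The old and new constraints are pointwise linear combinations of each other, so the system stays first class.

Now let $N\le D+1$, and put
\[
u_a{}^{bc}=\la\nabla_aE^b,E^c\ra,\qquad w_a{}^{bcd}=\la\nabla_aE^b,[E^c,E^d]\ra,\qquad
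\Psi^{abcd}=\la[E^a,E^b],[E^c,E^d]\ra .
\]
The tensors $\Phi$ and $\Psi$ are linear in the jets with three and four hands. The tensors $u$ and $w$ are linear in the jets with two and three hands, apart from terms $\Gamma Q$ and $\Gamma\Phi$. Write $m_a{}^b=\la\nabla_aE^b,n\ra$. Splitting inner products into tangential and normal parts eliminates $n$:
\begin{align*}
\psi^{abcd}&:=\nu^{ab}\nu^{cd}=\Psi^{abcd}-\Phi^{ab}{}_e\Phi^{ecd},\\
\chi_a{}^{bcd}&:=m_a{}^b\nu^{cd}=w_a{}^{bcd}-u_a{}^b{}_e\Phi^{ecd}.
\end{align*}
By \eqref{proj} and its analogue for the normal component,
\[
z_a{}^d:=\la Z_a,E^d\ra=2w_{ab}{}^{db}-\Phi^{dbc}u_{abc},\qquad\la Z_a,n\ra=\nu^{bc}u_{abc}.
\]
Differentiating $\nu$, with $\nabla_an=-m_a{}^eE_e$, gives
\[
\nabla_a\nu^{ab}=-m_{ae}\Phi^{eab}+u_a{}^a{}_e\nu^{eb}+u_a{}^b{}_e\nu^{ae}.
\]
Formula \eqref{K} now yields $\beta k_{ab}=z_{(ab)}$. For $\mathcal R^{bc}=\beta\la K^{[b},E^{c]}\ra$, for $\mathcal R^{bcd}=\beta\la K^b,n\ra\nu^{cd}$ and for $H$, it yields
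\begin{align}
\mathcal R^{bc}&=z^{[bc]}-w_a{}^{abc}-w_a{}^{bca}-w_a{}^{cab},\label{R1}\\
\mathcal R^{bcd}&=\psi^{cdef}u^b{}_{ef}+2\chi_{ae}{}^{cd}\Phi^{eab}-2\psi^{cdeb}u_a{}^a{}_e-2\psi^{cdae}u_a{}^b{}_e,\\
H&=\beta^{-2}\big(z_{(ab)}z^{(ab)}-(z_a{}^a)^2\big)-Q^{ab}R_{ab}.\label{H}
\end{align}
If $N=D+1$, then $\nu\ne0$ everywhere, since $\g$ has no subalgebra of codimension one. If $N=D$, there is no normal component. In either case $\mathcal R^{bc}=\mathcal R^{bcd}=0$ is equivalent to \eqref{surf}.

It remains to count denominators. In each monomial, cancel every $Q_{ab}$ that is contracted with a $Q^{ab}$. The three expressions have no free lower indices. Each remaining $Q_{ab}$ therefore uses two upper indices of the jets other than $Q^{ab}$. There are at most $5$, $8$ and $10$ such indices, respectively. So at most $2$, $4$ and $5$ inverse factors remain, and $\Delta Q_{ab}$ is polynomial.
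\end{proof}

\paragraph{Discussion.}
For $D=5$ and $G=SU(2)\times SU(2)$, there are $30$ canonical pairs per point. The $15$ constraints $J$ are independent and form an $\mathfrak{so}(6)$ current algebra, and $6$ of them are the Gauss law. Together with $C_a$ and $H$ they leave $30-15-6=9$ degrees of freedom, as expected for the graviton in six dimensions. The $SO(6)$ theory has $75$ pairs and $60$ independent kinematical constraints.

Following \cite{T}, all constraints can be collected in one master constraint. With $\hat K_a=K_a-k_{ab}E^b$, put
\[
\mathbf M=\int_\Sigma\frac{H^2+C_aC^a+(\det q)\la\hat K_a,\hat K^a\ra}{(\det q)^{3/2}} .
\]
The integrand is a nonnegative gauge invariant density of weight one, and it is a function of the loop jets. So $\mathbf M$ is diffeomorphism invariant, and it vanishes exactly where $J=C_a=H=0$.

\section{Topological aspects}

We now ask how small the group can be. In this section $G$ may have a centre of positive dimension. The following definition does not mention Poisson brackets, so lower bounds derived from it also apply to every canonical formulation of this kind.

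\begin{definition}
A \emph{connection formulation} on $P$ is a set $\cC$ of solutions $(A,E)$ of the Gauss law, together with a surjection $\pi$ from $\cC$ to the ADM phase space. The map $\pi$ must be given by a gauge invariant smooth function on an open set of jets of $(A,E)$ of some finite order. The formulation is \emph{of flux type} if

i. $q(x)$ is a function of $E(x)$, equivariant under $GL^+(T_x\Sigma)$;

ii. the set of fluxes that occur in $\cC$ is preserved by multiplication by positive functions.
\end{definition}

Condition ii holds whenever the restrictions on the flux alone are pointwise and covariant. The formulations of \cite{AB}, of \cite{BTT} and of Theorem \ref{red} are all of flux type.

\begin{theorem}\label{class}
If $P$ carries a formulation of flux type, then $T\Sigma$ embeds as a subbundle of $[\g,\g]_P$. Conversely, if $G$ is semisimple and $T\Sigma$ embeds in $\g_P$, then $P$ carries an admissible flux, so that Theorems \ref{red} and \ref{poly} apply. In particular:
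\begin{enumerate}
\item[(a)] For every $\Sigma$, every compact semisimple group with $N\ge2D$ occurs.
\item[(b)] For parallelizable $\Sigma$, the least $N$ among formulations of flux type is $3$ for $D=3$, is $6$ for $D=4,5,6$, is $8$ for $D=7$, and is $D$ for $D\ge8$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\xi_aE^a(x)=0$ for a nonzero covector $\xi$. Choose $v\ne0$ with $\xi(v)=0$. The shear $1+v\otimes\xi$ has determinant one and fixes $E(x)$. By i it preserves $q(x)$, which is impossible for a nontrivial unipotent map. So $E$ has rank $D$ everywhere.

Let $E_z$ be the component of $E$ in the centre of $\g$. By ii and the Gauss law, $\partial_a(fE_z^a)=0$ for all positive $f$. Hence $E_z=0$, and $E$ embeds $T^*\Sigma\cong T\Sigma$ in $[\g,\g]_P$.

Conversely, an embedding gives a flux of rank $D$. We perturb it so that it generates $\g$ everywhere. A proper subalgebra of $\g$ is reductive, so it is either semisimple or contained in the centralizer of a nonzero element. There are finitely many conjugacy classes of such centralizers, since each is determined by a set of roots. There are also finitely many classes of semisimple subalgebras \cite{R}: the embeddings of a given semisimple algebra form a semialgebraic set, in which the $G$-orbits are open by Whitehead's lemma.

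For one such subalgebra, of codimension $c\ge2$, the $D$-tuples that lie in some conjugate are the image of a manifold of dimension at most
\[
c+D(N-c)\le DN-2(D-1)<DN-D .
\]
The last inequality uses $D\ge3$. By transversality, an arbitrarily small perturbation of the flux avoids these finitely many families at every point of $\Sigma$. It still has rank $D$, so it is admissible.

For (a), take $P$ trivial. Matrices of rank less than $D$ have codimension $N-D+1>D$, so a generic flux has rank $D$ everywhere. For (b), take $P$ trivial again. The dimensions of compact semisimple algebras are $3$, $6$ and all integers from $8$ on. The latter are obtained by adding copies of $\mathfrak{su}(2)$ to $\mathfrak{su}(3)$, $\mathfrak{su}(2)^3$ and $\mathfrak{sp}(2)$.
\end{proof}

For $D=4,5,6$, no semisimple group smaller than $SU(2)\times SU(2)$ is possible even without the flux type hypothesis. This follows from a precise version of the count in \cite{P,BTT}.

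\begin{proposition}
Every connection formulation satisfies $(D-1)N\ge D(D+1)/2$. In particular, $N\ge4$ for $D\ge4$.
\end{proposition}

\begin{proof}
Let $\pi$ depend on $r$-jets. Near a point, choose the gauge $A_1=0$. The Gauss law then expresses the $\ell$-jet of $(A,E)$ polynomially through the $\ell$-jets of $A_a$ and $E^a$ for $a>1$, and that of $E^1$ restricted to $x^1=0$. The $j$-jets of ADM data fill an open set, and they are smooth functions of these quantities with $\ell=j+r$. Sard's theorem gives
\[
D(D+1)\binom{j+D}{D}\le2(D-1)N\binom{j+r+D}{D}+N\binom{j+r+D-1}{D-1}.
\]
Divide by $j^D$ and let $j\to\infty$.
\end{proof}

Next we show that constraints on the flux alone cannot give a group smaller than $SO(D+1)$.

\begin{proposition}\label{fluxonly}
Let $D\ge4$. Consider a formulation of flux type in which $\cC$ is cut out by the Gauss law and by constraints that confine $E$ to a $GL^+$-invariant fibre subbundle $\mathcal V$. Assume that the reduction is regular in the following sense: variations of $E$ within $\mathcal V$ lift to $\cC$, the bracket $\{q,p\}$ is canonical on $\cC$, and $\ker d\pi$ is spanned by Hamiltonian vectors of the constraints. Then $N\ge D(D+1)/2$.
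\end{proposition}

\begin{proof}
Let $s$ be a section of $\mathfrak{so}(T\Sigma,q)$. The variation $\delta E^a=s^a{}_bE^b$ is tangent to $\mathcal V$ and has $\delta q=0$. Lift it to $\cC$. The Hamiltonian vector of $\int f^{ab}q_{ab}$ is tangent to $\cC$, fixes $E$, and shifts $p$ by $f$ up to sign. Adding such a vector, we may assume that $\delta p=0$.

The lift now lies in $\ker d\pi$. Constraints on $E$ do not move $E$, so $s^a{}_bE^b=[\lambda,E^a]$ for some $\lambda$. At a fixed point, the elements $\lambda$ that act in this way form a subalgebra with quotient $\mathfrak{so}(D)$. Being reductive, it contains a copy of $\mathfrak{so}(D)$ that acts on the span of the $E^a$ as the vector representation. For $D\ge4$ this representation is irreducible and does not occur in the adjoint representation. So the copy meets the span trivially, and $N\ge D(D-1)/2+D$.
\end{proof}

\subsection{Five-dimensional slices}

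In $5+1$ dimensions, one Stiefel--Whitney class decides the smallest group.

\begin{theorem}\label{five}
Let $\Sigma$ be a closed connected oriented five-manifold. Among formulations of flux type, the gauge algebra of least dimension is $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ if $w_4(\Sigma)=0$, and $\mathfrak{su}(3)$ otherwise. In both cases it is attained by the formulation of Theorem \ref{red}.
\end{theorem}

\begin{proof}
We use mod $2$ cohomology and Wu's formula $w=Sq\,v$ \cite{MS}. Here $v=1+w_2$, so $w_4=w_2^2$. Moreover, $Sq^1$ vanishes on $H^4$, and $Sq^2$ acts on $H^3$ as multiplication by $w_2$.

We first show that an oriented bundle $\xi$ of rank $6$ over $\Sigma$ with $w_4(\xi)=0$ has three independent sections. The Stiefel manifold $W=SO(6)/SO(3)$ is $2$-connected with $\pi_3W=\mathbb Z_2$, and the primary obstruction is $w_4(\xi)$ \cite[\S12]{MS}. Consider the exact sequence
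\[
0=\pi_4SO(6)\to\pi_4W\to\pi_3SO(3)\to\pi_3SO(6)\to\pi_3W .
\]
The map $\pi_3SO(3)\to\pi_3SO(6)$ is a map $\mathbb Z\to\mathbb Z$ with finite cokernel, so it is injective. Thus $\pi_4W=0$, and there is no further obstruction.

Suppose that $w_4(\Sigma)=0$. Then $T\Sigma\oplus\mathbb R\cong\eta\oplus\mathbb R^3$, with $\eta$ oriented of rank $3$. This is the adjoint bundle of an $SO(3)\times SO(3)$ bundle, so Theorem \ref{class} applies.

Conversely, suppose that $T\Sigma$ embeds in $\eta_+\oplus\eta_-$, with $\eta_\pm$ oriented of rank $3$. The complementary line bundle is trivial. With $a=w_2(\eta_+)$, the Whitney formula gives $w_2(\eta_-)=a+w_2$ and $w_4=a(a+w_2)$. For any $x\in H^1$,
\[
w_2\,ax=Sq^2(ax)=a^2x+(Sq^1a)\,x^2=a^2x+Sq^1(ax^2)=a^2x .
\]
Hence $w_4x=0$ for all $x$, and $w_4=0$ by Poincar\'e duality.

For arbitrary $\Sigma$, let $\xi$ be the normal bundle of an embedding in $\mathbb R^{11}$. Then $w_4(\xi)=w_4+w_2^2=0$, so $\xi\cong\eta\oplus\mathbb R^3$. The bundle $T\Sigma\oplus\eta$ is stably trivial of rank $8>5$, and is therefore trivial (compare \cite{Hi}). So $T\Sigma$ embeds in the adjoint bundle of the trivial $SU(3)$ bundle.

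Finally, Theorem \ref{class} requires $\dim[\g,\g]\ge5$. The only compact semisimple algebras with dimension between $5$ and $8$ are $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ and $\mathfrak{su}(3)$. Since $G$ is connected, the adjoint bundle of the first splits as $\eta_+\oplus\eta_-$. This completes the proof.
\end{proof}

The first case includes every spin five-manifold and every simply connected one. The manifold $\mathbb{CP}^2\times S^1$ has $w_4\ne0$, so its smallest algebra is $\mathfrak{su}(3)$.

\section{Conclusion}

We have represented vacuum gravity in every dimension $D+1\ge4$ by a real, Poisson commuting connection and a flux that is subject only to an open condition. The constraints are first class and polynomial in the loop jets, and they reduce to the ADM constraints. The construction attains the smallest gauge group of flux type on every closed slice. In $5+1$ dimensions it replaces $SO(6)$ by a group that is locally $SU(2)\times SU(2)$, or by $SU(3)$ when $w_4\neq0$.

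The smaller group has a cost. The constraints $J$ involve the connection, as Proposition \ref{fluxonly} requires, and they have higher degree in the flux than simplicity constraints do. Their classical algebra is a Lie algebra, but we have not shown that it has an anomaly-free representation on spin network states.

\end{document}
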